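\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\newcommand{\abs}[1]{|#1|}
\newcommand{\om}{\omega}

\begin{document}
\title{Exponentially many trees are determined by their spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Almost every tree is cospectral with another tree. Koval and Kwan asked whether, in spite of this, exponentially many trees are determined by their adjacency spectrum. We show that for all large $n$ there are at least $(8/7)^n$ such trees on $n$ vertices. For the Laplacian and signless Laplacian spectra we obtain at least $(5/4)^n$.
\end{abstract}

\maketitle

\section{Introduction}
Two finite simple graphs are {\it cospectral} if their adjacency matrices have the same characteristic polynomial. A graph $X$ is {\it determined by its spectrum}, or {\it DS}, if every graph cospectral with $X$ is isomorphic to $X$. The same notions are defined for the Laplacian $D-A$ and the signless Laplacian $D+A$, where $A$ is the adjacency matrix and $D$ is the diagonal matrix of degrees. Graphs are counted up to isomorphism.

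Van Dam and Haemers \cite{vDH} suggested that almost all graphs are DS. Xiang \cite{Xi} has recently announced a proof of the weaker statement in which the spectrum of the complement is also given. For trees the situation is reversed, since Schwenk \cite{Sch} proved that the proportion of DS trees tends to zero. Infinite families of DS trees have been found among the trees with three leaves \cite{WX} and among those with largest eigenvalue at most $\sqrt{2+\sqrt5}$ \cite{GOT}. These families, like the others known to us, have only polynomially many members of each order. All starlike trees are determined by their Laplacian spectrum \cite{OT}, and those of maximum degree at least 5 by their signless Laplacian spectrum \cite{BZ}. This gives $e^{c\sqrt n}$ trees on $n$ vertices for these two matrices.

Koval and Kwan \cite{KK} constructed $e^{0.01n}$ DS graphs on $n$ vertices from line graphs of unicyclic graphs. They asked \cite[\S1.1]{KK} whether there are also exponentially many DS trees. One difficulty is that a graph cospectral with a tree may be disconnected and may contain cycles. We answer their question affirmatively, with an explicit family containing at least $(8/7)^n$ DS trees of every large order $n$. There are fewer than $4^n$ trees of order $n$, so the number of DS trees is $e^{\Theta(n)}$.

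The main idea comes from Sin's work on strongly cospectral vertices \cite{Sin}. He assembles a graph from pieces whose contributions to an eigenvalue lie on separated scales. The eigenvalue then determines the dominant contribution, which can be cancelled, and by induction it determines all of them \cite[Lemma 4.3]{Sin}. His pieces are cartesian factors. Ours are pendant vertices placed along a path, and the scales are provided by the exponential decay of the Perron eigenvector. The largest eigenvalue will determine the gaps between the pendant vertices, one after another.

In \S\ref{subcubic} we give tools for restricting the shape of a cospectral graph, and in \S\ref{combs} we carry out the argument by separation of scales. These are combined in \S\ref{adjacency} to prove the main result, Theorem~\ref{mainA}. In \S\ref{laplacian} we apply them to subdivision graphs, which gives exponential bounds for both Laplacians. The last section contains some remarks on the growth rate.

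Several other ingredients have precedents. The plan of storing information in gaps, restricting the shape of a cospectral graph, and then decoding is that of \cite{KK}, where the decoding uses Laplacian moments. Shearer \cite{Sh} used caterpillars to approximate a prescribed largest eigenvalue. Our trees are open quipus in the sense of Woo and Neumaier \cite{WN}, and the elimination in \S\ref{combs} is a form of the usual diagonalization of a tree \cite{JT}. The proofs below rely only on standard linear algebra.

\section{Eigenvalues greater than 2 in subcubic graphs}\label{subcubic}
A graph is {\it subcubic} if all its degrees are at most 3. Its vertices of degree 3 are its {\it branch vertices}. If we leave a branch vertex $u$ along an edge and continue through vertices of degree 2, we arrive at a branch vertex or at a leaf. In the first case we have traversed a {\it link}, whose {\it length} is its number of edges. A link that returns to $u$ is a {\it loop}. In the second case we have traversed a {\it leg}, whose {\it order} is its number of vertices, including $u$. Thus a leaf adjacent to $u$ forms a leg of order 2.

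The function $x(w)=w^{1/2}+w^{-1/2}$ is an increasing bijection from $(1,\infty)$ to $(2,\infty)$. For $w>1$ and real $\ell>0$ put
$$
c_\ell=\frac1{w^\ell-1},\qquad s_\ell=\frac{w^{\ell/2}}{w^\ell-1},\qquad h=c_1-1=\frac{2-w}{w-1}.
$$
We display the argument $w$ only when necessary. Both $c_\ell$ and $h$ decrease with $w$, and $c_\ell$ decreases with $\ell$. For an integer $m\ge2$, the difference
$$
c_m-h=1-\frac{w^{-1}+\dots+w^{1-m}}{1-w^{-m}}
$$
increases with $w$. We also have
\begin{equation}\label{identities}
s_\ell^2=c_\ell+c_\ell^2,\qquad s_\ell+c_\ell=c_{\ell/2},\qquad s_\ell-c_\ell=\frac1{w^{\ell/2}+1}.
\end{equation}

Let $Y$ be subcubic. For a branch vertex $u$ let $\delta_u=-h+\sum c_p$, where the sum has one term for each leg at $u$ and $p$ is the order of that leg. Define a symmetric matrix $M=M_Y(w)$, indexed by the branch vertices, by
\begin{equation}\label{form}
f^TMf=\sum_u\delta_uf_u^2+\sum_{\text{links}}\bigl(c_\ell(f_u^2+f_v^2)-2s_\ell f_uf_v\bigr).
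\end{equation}
In the second sum $\ell$ is the length of the link and $u$, $v$ are its ends, which coincide for a loop. The off-diagonal entries of $M$ are nonpositive. By \eqref{identities},
\begin{equation}\label{linkbound}
\abs{c_\ell(f_u^2+f_v^2)-2s_\ell f_uf_v}\le c_{\ell/2}(f_u^2+f_v^2).
\end{equation}
Eigenvalues are always counted with multiplicity.

\begin{lemma}\label{inertia}
The number of eigenvalues of $Y$ greater than $x(w)$ equals the number of negative eigenvalues of $M_Y(w)$. The multiplicity of $x(w)$ as an eigenvalue of $Y$ equals the nullity of $M_Y(w)$.
\end{lemma}
\begin{proof}
Put $z=w^{1/2}$ and $x=x(w)$. The principal submatrix of $xI-A$ on the vertices of degree at most 2 is positive definite, because $x>2$. By Sylvester's law of inertia, it is enough to show that its Schur complement is $(z-z^{-1})M$.

Write $[\ell]=(z^\ell-z^{-\ell})/(z-z^{-1})$. For a path $P$ with $\ell-1$ vertices we have $\det(xI-A(P))=[\ell]$. Hence the diagonal entry of $(xI-A(P))^{-1}$ at an end of $P$, and the entry indexed by the two ends, are respectively
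$$
\frac{[\ell-1]}{[\ell]}=z^{-1}-(z-z^{-1})c_\ell\qquad\text{and}\qquad\frac1{[\ell]}=(z-z^{-1})s_\ell.
$$
The quadratic form of the Schur complement is obtained from $x\sum f_u^2$ by subtracting $[\ell-1]f_u^2/[\ell]$ for each leg of order $\ell$, and $([\ell-1](f_u^2+f_v^2)+2f_uf_v)/[\ell]$ for each link of length $\ell$. This is also correct for links of length 1. The term $z^{-1}$ occurs three times at each branch vertex, and $x-3z^{-1}=-(z-z^{-1})h$. This gives \eqref{form}.
\end{proof}

The next lemma combines the familiar count of closed walks of length 4 with interlacing.

\begin{lemma}\label{degrees}
Let $X$ be a subcubic tree with a branch vertex, and suppose that $M_X(\alpha)$ is negative definite for some $\alpha>1$. If $Y$ is cospectral with $X$, then $Y$ is subcubic and $M_Y(\alpha)$ is negative definite.
\end{lemma}
\begin{proof}
In a graph with $n$ vertices and $q$ cycles of length 4 we have $\tr A^2=\sum\deg v$ and $\tr A^4=2\sum(\deg v)^2-\sum\deg v+8q$. Therefore
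\begin{equation}\label{moment}
\sum_v\frac{(\deg v-1)(\deg v-2)}2+2q=n+\frac{\tr A^4-5\tr A^2}4.
\end{equation}
For $X$, and hence for $Y$, this number equals the number $b$ of branch vertices of $X$. By Lemma~\ref{inertia}, both graphs have $b$ eigenvalues greater than $x(\alpha)>2$. Deleting the vertices of degree at least 3 from $Y$ leaves a graph with no eigenvalue greater than 2, so by interlacing $Y$ has at least $b$ such vertices.

All terms on the left of \eqref{moment} are nonnegative. A vertex of degree 3 contributes 1, and a vertex of larger degree contributes at least 3. Thus $Y$ is subcubic with exactly $b$ branch vertices. By Lemma~\ref{inertia}, all $b$ eigenvalues of $M_Y(\alpha)$ are negative.
\end{proof}

\begin{lemma}\label{local}
Let $C$ be a connected subcubic graph with at least two branch vertices and with largest eigenvalue $x(\om)$. Suppose that $M_C(\alpha)$ is negative definite, where $1<\alpha<\om<2$ and $h(\alpha)-h(\om)\le\frac12$.
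\begin{enumerate}
\item[(a)] There are no loops. Every branch vertex $u$ has a leg and satisfies $\delta_u(\alpha)<0<\delta_u(\om)$.
\item[(b)] If a link of length $\ell$ has an end at $u$, then $c_\ell(\om)<\delta_u(\om)$.
\item[(c)] If a link of length $\ell$ joins $u$ and $v$, then $2c_{\ell/2}(\alpha)<-\delta_u(\alpha)-\delta_v(\alpha)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Unless stated otherwise, all quantities are evaluated at $\om$, where $M=M_C$ is positive semidefinite. If $v$ has no loop, then $M_{vv}+h$ is a sum of three terms $c_\ell$, so
$$
M_{vv}(\om)+h(\om)<M_{vv}(\alpha)+h(\alpha)<h(\alpha)
$$
and $M_{vv}<\frac12$. A loop makes the negative contribution $2(c_\ell-s_\ell)$ to the diagonal, so if $v$ has a loop then $M_{vv}<c_1-h=1$.

Suppose that $\kappa>0$ and that all diagonal entries are at most $1/\kappa$. Fix $u$, and put $f_u=1$ and $f_v=-\kappa M_{uv}\ge0$ for $v\ne u$. Since the off-diagonal entries are nonpositive,
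\begin{equation}\label{kappa}
0\le f^TMf\le M_{uu}-\kappa\sum_{v\ne u}M_{uv}^2\le\delta_u+\sum(c_\ell-\kappa s_\ell^2).
\end{equation}
The last sum is over the links at $u$ other than loops. It is nonempty because $C$ is connected and has another branch vertex.

Taking $\kappa=1$ gives $\delta_u\ge\sum c_\ell^2>0$. Since $h(\om)>0$, there is a leg at $u$. A leg and a link to another vertex leave no room for a loop at $u$. So there are no loops, and we may take $\kappa=2$ in \eqref{kappa}, which gives (b). The absence of loops also gives $\delta_u(\alpha)<M_{uu}(\alpha)<0$, completing (a).

For (c), evaluate \eqref{form} at $\alpha$ with $f_u=1$, $f_v=-1$ and all other entries zero. The given link contributes $2c_{\ell/2}(\alpha)$, every other link contributes a nonnegative amount, and the total is negative.
\end{proof}

\section{Reading a comb from its largest eigenvalue}\label{combs}
By a {\it comb} we mean a subcubic tree whose branch vertices $u_0,\dots,u_k$, with $k\ge1$, lie in this order on a path. Let $\ell_i$ be the length of the link from $u_{i-1}$ to $u_i$, and write $\delta_i=\delta_{u_i}$. The vertices $u_0$ and $u_k$ have two legs each. The {\it interior} branch vertices $u_1,\dots,u_{k-1}$ have one each.

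For $0<y<1$ put
$$
R(y)=\frac{1-y}y,\qquad \phi_\ell(y)=\frac{s_\ell^2}{y+c_\ell}-c_\ell=\frac{1-y}{1+(w^\ell-1)y}.
$$
Then $0<\phi_\ell(y)<1$ and
\begin{equation}\label{scale}
\frac{\phi_\ell(y)}{1-\phi_\ell(y)}=w^{-\ell}R(y).
\end{equation}
Given a comb and a value of $w$, define
\begin{equation}\label{recursion}
y_k=\delta_k,\qquad y_{i-1}=\delta_{i-1}-\phi_{\ell_i}(y_i)\quad(i=k,\dots,1).
\end{equation}
We use this definition only when $y_1,\dots,y_k$ lie in $(0,1)$.

\begin{lemma}\label{pivots}
\begin{enumerate}
\item[(a)] If $y_1,\dots,y_k\in(0,1)$, then the largest eigenvalue of the comb is less than, equal to or greater than $x(w)$ according as $y_0$ is positive, zero or negative.
\item[(b)] Suppose that all $\ell_i\ge L$ and that $\delta_i=d$ for $0<i<k$. Let $J=(a,a')$, with $0<a<a'<1$, be an interval containing $d$ and $\delta_k$, and assume $d-w^{-L}R(a)\ge a$. Then $y_1,\dots,y_k\in J$ and $0<\delta_0-y_0<w^{-L}R(a)$.
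\end{enumerate}
\end{lemma}
\begin{proof}
The matrix $M$ is tridiagonal. Symmetric elimination of $u_k,\dots,u_1$, in this order, has the positive pivots $y_i+c_{\ell_i}$ and leaves the single entry $y_0$. So (a) follows from Lemma~\ref{inertia}. If $y_i\in J$, then $0<\phi_{\ell_i}(y_i)<w^{-L}R(a)$ by \eqref{scale}. Part (b) follows by downward induction on $i$.
\end{proof}

Equation \eqref{scale} expresses the separation of scales. Changing $\ell_i$ by one changes $w^{-\ell_i}R(y_i)$ by a factor $w$. The rest of the comb beyond this link enters only through $R(y_i)$, and we shall confine its effect to a smaller factor.

\begin{lemma}\label{reading}
Let $X$ and $X'$ be combs with the same largest eigenvalue $x(\om)$. Evaluate all quantities at $\om$, and use primes for those of $X'$. Suppose that there are a number $d$ and intervals $J,J'\subset(0,1)$ with the following properties.
\begin{enumerate}
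\item[(i)] We have $\delta_0=\delta_0'$, and $\delta_u=d$ at every interior branch vertex of either comb.
\item[(ii)] We have $y_1,\dots,y_k\in J$ and $y_1',\dots,y'_{k'}\in J'$.
\item[(iii)] For all $y\in J$ and $y'\in J'$ we have $\om^{-1}<R(y)/R(y')<\om$.
\item[(iv)] We have $\delta_k>d$, and either $\delta'_{k'}>d$ or $\delta'_{k'}\notin J$.
\end{enumerate}
Then $k=k'$, $\ell_i=\ell_i'$ for all $i$, and $\delta_k=\delta_k'$.
\end{lemma}
\begin{proof}
By Lemma~\ref{pivots}(a), $y_0=y_0'=0$. Let $j=\min(k,k')$, and suppose that $1\le i\le j$ and $y_{i-1}=y'_{i-1}$. Cancelling $\delta_{i-1}=\delta'_{i-1}$ in \eqref{recursion} gives $\phi_{\ell_i}(y_i)=\phi_{\ell_i'}(y_i')$. By \eqref{scale},
$$
\om^{\ell_i-\ell_i'}=R(y_i)/R(y_i').
$$
The exponent is an integer, so (iii) forces $\ell_i=\ell_i'$, and then $y_i=y_i'$. By induction these equalities hold for all $1\le i\le j$.

If $k<k'$, then $y_j=\delta_k>d>y_j'$, a contradiction. If $k'<k$, then $\delta'_{k'}=y_j$ lies in $J$ and is less than $d$, contrary to (iv). Hence $k=k'$ and $\delta_k=y_k=y'_k=\delta'_k$.
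\end{proof}

\section{Trees determined by the adjacency spectrum}\label{adjacency}
\subsection{The trees}
Let $k\ge1$ and let $\ell_1,\dots,\ell_k,e$ be integers, each at least 14. Let $X=X(\ell_1,\dots,\ell_k;e)$ be the comb with link lengths $\ell_1,\dots,\ell_k$ and the following legs. The vertex $u_0$ has legs of orders 3 and 4. Each of $u_1,\dots,u_k$ has a leg of order 2, and the second leg at $u_k$ has order $e$.

In this section $d=c_2-h$. We shall use the following values, rounded to four decimal places. Every inequality deduced from the table has a margin larger than the rounding error.
$$
\begin{array}{c|ccccccc}
w&h&c_2&c_3&c_4&c_5&c_6&c_7\\ \hline
1.55&.8182&.7130&.3671&.2096&.1258&.0777&.0488\\
1.70&.4286&.5291&.2556&.1360&.0758&.0432&.0250\\
1.73&.3699&.5018&.2394&.1257&.0690&.0387&.0220\\
1.74&.3514&.4932&.2343&.1225&.0669&.0374&.0211
\end{array}
$$
By monotonicity, for $1.73\le w\le1.74$ we have
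\begin{equation}\label{rangeA}
0.131<d<0.142,\qquad w^{11}>400,\qquad w^{14}>2150.
\end{equation}

\begin{lemma}\label{specA}
\begin{enumerate}
\item[(a)] The matrix $M_X(1.55)$ is negative definite.
\item[(b)] At most one eigenvalue of $X$ exceeds $x(1.7)$.
\item[(c)] The largest eigenvalue of $X$ is $x(\om)$ with $1.73<\om<1.74$. At $w=\om$ the numbers $y_1,\dots,y_k$ lie in $J=(\frac18,\frac17)$, and $0<\delta_0<7\om^{-14}<0.0033$.
\end{enumerate}
\end{lemma}
\begin{proof}
At $w=1.55$ both $c_3+c_4-h+c_7$ and $d+2c_7$ are negative. Since $c_e<c_7$, part (a) follows from \eqref{form} and \eqref{linkbound}. At $w=1.7$ we have $d-2c_7>0$, so $M_X$ is positive definite on the hyperplane $f_{u_0}=0$. This gives (b).

Let $1.73\le w\le1.74$. By \eqref{rangeA}, both $d$ and $\delta_k=d+c_e$ lie in $J$, and $d-7w^{-14}>\frac18$. Lemma~\ref{pivots}(b) shows that $y_1,\dots,y_k\in J$ and
$$
0<\delta_0-y_0<7w^{-14}<0.0033.
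$$
Now $\delta_0=c_3+c_4-h$ is negative at $1.73$ and exceeds $0.005$ at $1.74$. So $y_0$ is negative at $1.73$ and positive at $1.74$. Lemma~\ref{pivots}(a) locates $\om$ and shows that $y_0(\om)=0$.
\end{proof}

\subsection{The shape of a cospectral graph}
Let $Y$ be any graph cospectral with $X$, and let $C$ be a component of $Y$ with eigenvalue $x(\om)$. By Lemma~\ref{degrees}, $C$ is subcubic and $M_C(1.55)$ is negative definite. As $x(\om)>2$, there is a branch vertex in $C$. The matrix $M_C(\om)$ is positive semidefinite and singular.

\begin{lemma}\label{twoA}
The component $C$ has at least two branch vertices.
\end{lemma}
\begin{proof}
Otherwise $M_C$ is a scalar that vanishes at $\om$. Suppose first that $C$ consists of a loop of length $\ell$ and a leg of order $p$. Then $c_p-h=2/(\om^{\ell/2}+1)$ at $\om$. Since $c_3<h$, we have $p=2$, and \eqref{rangeA} gives $13<\om^{\ell/2}<15$. This is impossible, because $\om^9<13^2$ and $\om^{10}>15^2$.

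So $C$ has three legs, of orders $p\le q\le r$, and $M_C=c_p+c_q+c_r-h$. If $p=2$, then $M_C(\om)>d>0$. If $p=3$ and $q\le4$, then $M_C(\om)>\delta_0>0$. If $(p,q,r)$ is $(3,5,5)$ or $(4,4,4)$, then $M_C(1.73)>0$, so $C$ has no eigenvalue greater than $x(1.73)$. In all remaining cases we have, at $\om$,
$$
c_p+c_q+c_r\le\max(c_3+c_5+c_6,\;2c_4+c_5)<0.348<h.
$$
Each case gives a contradiction.
\end{proof}

\begin{lemma}\label{shapeA}
The component $C$ is a comb whose links have length at least $11$ and whose interior branch vertices have legs of order $2$. The legs at one end have orders $3$ and $4$. At the other end their orders are either $3$ and $3$, or $2$ and $e'$ with $e'\ge6$.
\end{lemma}
\begin{proof}
We have $h(1.55)-h(\om)<0.47$, so Lemma~\ref{local} applies with $\alpha=1.55$.

{\it Legs.} Each branch vertex $u$ has one or two legs, and $\delta_u(\om)>0$. At $\om$ we have $c_3+c_5<h$ and $2c_4<h$. So $u$ has a leg of order 2, or two legs of order 3, or legs of orders 3 and 4. We call $u$ a {\it fork} in the second case and a {\it head} in the third. If $u$ has legs of orders 2 and $e'$, then $\delta_u(\alpha)<0$ gives $c_{e'}<h-c_2<c_5$ at $\alpha$, so $e'\ge6$.

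At $\om$, a head has $\delta_u=\delta_0$ and a fork has $\delta_u=\delta_0+c_3-c_4$. Hence
\begin{equation}\label{fork}
0.108<\delta_u(\om)<0.121\qquad\text{if $u$ is a fork.}
\end{equation}

{\it Links.} For a link of length $\ell$ at a head, Lemma~\ref{local}(b) gives
$$
\om^{-\ell}<c_\ell(\om)<\delta_0(\om)<7\om^{-14}<\om^{-10}.
$$
Every branch vertex other than a head has $\delta_u(\alpha)\ge d(\alpha)$, since $2c_3>c_2$ at $\alpha$. For a link between two such vertices, Lemma~\ref{local}(c) gives $c_{\ell/2}<h-c_2<c_5$ at $\alpha$. In both cases $\ell\ge11$.

{\it There is a head.} Otherwise every branch vertex has $\delta_u(\om)>0.108$ and lies on at most two links. Since $2c_{11/2}(\om)<2/19<0.108$, inequality \eqref{linkbound} would make $M_C(\om)$ positive definite.

{\it There is only one head.} Suppose that $u$ and $v$ are distinct heads. Each lies on exactly one link. If they are joined by a link of length $\ell$, evaluate \eqref{form} at $\om$ with $f_u=f_v=1$. This gives $1/(\om^{\ell/2}+1)\le\delta_0(\om)<0.0033$, so $\ell/2>7$. If they are not joined, each of their links has length greater than 7. In either case, for every $w$ and every $f$ supported on $\{u,v\}$,
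$$
f^TM_Cf\le(c_3+c_4-h+c_7)(f_u^2+f_v^2).
$$
The coefficient is negative at $w=1.7$. So $C$ has two eigenvalues greater than $x(1.7)$, contrary to Lemma~\ref{specA}(b).

The branch vertices and links of $C$ form a connected multigraph of maximum degree at most 2, in which the head has degree 1. It is therefore a path starting at the head, and the lemma follows.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{mainA}
For $k\ge1$ and integers $\ell_1,\dots,\ell_k,e\ge14$, the tree $X(\ell_1,\dots,\ell_k;e)$ is determined by its adjacency spectrum. For all sufficiently large $n$, at least $(8/7)^n$ trees on $n$ vertices are determined by their adjacency spectrum.
\end{theorem}
\begin{proof}
Let $Y$ and $C$ be as above. We apply Lemma~\ref{reading} with $X'=C$, numbered from its head, and with $J=(\frac18,\frac17)$ and $J'=(\frac1{10},\frac2{11})$. Condition (i) holds by Lemma~\ref{shapeA}.

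Either $\delta'_{k'}$ satisfies \eqref{fork}, or $d<\delta'_{k'}\le d+c_6<0.181$. This gives (iv) and shows that $\delta'_{k'}\in J'$. By \eqref{rangeA} we have $d\in J'$ and $d-9\om^{-11}>\frac1{10}$. So (ii) follows from Lemmas~\ref{pivots}(b) and~\ref{specA}(c). Finally, $R(J)=(6,7)$ and $R(J')=(4.5,9)$. Both $9/6$ and $7/4.5$ are less than $1.73$, so (iii) holds.

Thus $C$ and $X$ have the same link lengths, and $\delta_k'=\delta_k=d+c_e$. By \eqref{fork}, the last branch vertex of $C$ is not a fork. Hence $c_{e'}=c_e$, so $e'=e$ and $C\cong X$. Since $Y$ and $X$ have the same number of vertices, $Y=C$.

It remains to count. The vertex $u_0$ is the only branch vertex of $X$ not adjacent to a leaf, so different parameter sequences give nonisomorphic trees. The number of vertices is
$$
n=4+(\ell_1+1)+\dots+(\ell_k+1)+(e+1).
$$
So the family has $a_{n-4}-1$ members of order $n\ge19$, where $a_N$ is the number of compositions of $N$ into parts of size at least 15. We have $a_N\ge1$ for $N\ge15$. Distinguishing whether the first part equals 15 gives $a_N=a_{N-1}+a_{N-15}$ for $N\ge30$. By induction, $a_N\ge\gamma^{N-29}$ for $N\ge15$, where $\gamma>1$ satisfies $\gamma^{14}(\gamma-1)=1$. Since $(8/7)^{14}<7$, we have $\gamma>8/7$.
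\end{proof}

\section{Trees determined by the Laplacian spectra}\label{laplacian}
The {\it subdivision} $S(H)$ of a graph $H$ is obtained by inserting a new vertex in every edge. If $S(H)$ is subcubic, then its links have even length and its legs have odd order. We repeat the argument of \S\ref{adjacency} under these parity restrictions.

Let $k\ge1$ and $g_1,\dots,g_{k+1}\ge6$. Let $T=T(g_1,\dots,g_{k+1})$ be the comb with link lengths $g_1,\dots,g_k$ in which $u_0$ has two legs of order 3, each of $u_1,\dots,u_k$ has a leg of order 2, and the second leg at $u_k$ has order $g_{k+1}+1$.

In this section $X=S(T)$. This comb has links of length at least 12, two legs of order 5 at $u_0$, a leg of order 3 at each other branch vertex, and a last leg of order $e=2g_{k+1}+1\ge13$. Accordingly we now put $d=c_3-h$, and we have $\delta_0=2c_5-h$. The required values, rounded as before, are these.
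$$
\begin{array}{c|cccccc}
w&h&c_3&c_4&c_5&c_6&c_7\\ \hline
1.750&.3333&.2294&.1193&.0649&.0361&.0203\\
1.900&.1111&.1707&.0831&.0421&.0217&.0113\\
1.925&.0811&.1630&.0785&.0393&.0200&.0103\\
1.935&.0695&.1601&.0768&.0383&.0194&.0099
\end{array}
$$
For $1.925\le w\le1.935$ we have
\begin{equation}\label{rangeQ}
0.0818<d<0.0908,\qquad w^{10}>698,\qquad w^{12}>2589.
\end{equation}

\begin{lemma}\label{specQ}
\begin{enumerate}
\item[(a)] The matrix $M_X(1.75)$ is negative definite.
\item[(b)] At most one eigenvalue of $X$ exceeds $x(1.9)$.
\item[(c)] The largest eigenvalue of $X$ is $x(\om)$ with $1.925<\om<1.935$. At $w=\om$ the numbers $y_1,\dots,y_k$ lie in $J=(\frac1{13},\frac1{10})$, and $0<\delta_0<12\om^{-12}<0.0047$.
\end{enumerate}
\end{lemma}
\begin{proof}
At $1.75$ both $\delta_0+c_6$ and $d+2c_6$ are negative, and at $1.9$ we have $d-2c_6>0$. These give (a) and (b) by \eqref{linkbound}, as in Lemma~\ref{specA}.

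On the interval $[1.925,1.935]$, the numbers $d$ and $d+c_e$ lie in $J$, and $d-12w^{-12}>\frac1{13}$. So Lemma~\ref{pivots}(b) gives $y_1,\dots,y_k\in J$ and $0<\delta_0-y_0<12w^{-12}<0.0047$. Since $\delta_0(1.925)<0$ and $\delta_0(1.935)>0.006$, part (c) follows from Lemma~\ref{pivots}(a).
\end{proof}

Suppose that $S(H)$ is cospectral with $X$, and let $C$ be a component of $S(H)$ with eigenvalue $x(\om)$. By Lemma~\ref{degrees}, $S(H)$ is subcubic and $M_C(1.75)$ is negative definite.

\begin{lemma}\label{shapeQ}
The component $C$ is a comb whose links have length at least $10$ and whose interior branch vertices have legs of order $3$. Both legs at one end have order $5$. At the other end their orders are $3$ and $e'$ with $e'\ge5$.
\end{lemma}
\begin{proof}
Suppose that $C$ has just one branch vertex, so that $M_C(\om)=0$. If $C$ has a loop of length $\ell$, then its leg has order 3, because $c_5<h$ at $\om$. Then $\om^{\ell/2}=2/d-1$ lies between 21 and 24. This is impossible, since $\ell$ is even, $\om^4<15$ and $\om^5>26$. So $C$ has three legs. If one has order 3, or two have order 5, then $M_C(\om)>0$. Otherwise $M_C(\om)\le c_5+2c_7-h<0$.

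Hence $C$ has at least two branch vertices, and Lemma~\ref{local} applies with $\alpha=1.75$. As $c_5+c_7<h$ at $\om$, each branch vertex has either a leg of order 3 or two legs of order 5. In the latter case we call it a head. At $\alpha$ we have $h-c_3<c_4$. By Lemma~\ref{local}(a) and (c), it follows that legs of orders 3 and $e'$ at the same vertex require $e'\ge5$, and that a link with no head at either end has length greater than 8. For a link at a head, Lemma~\ref{local}(b) gives $\om^{-\ell}<12\om^{-12}<\om^{-8}$. By parity, all links have length at least 10.

At $\om$ we have $d>2c_5$. If there were no head, \eqref{linkbound} would therefore make $M_C(\om)$ positive definite. Suppose that there are two heads $u$ and $v$. A link joining them must satisfy $1/(\om^{\ell/2}+1)\le\delta_0(\om)<0.0047$, and so $\ell/2>7$. As in Lemma~\ref{shapeA}, whether or not they are joined, we obtain
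$$
f^TM_Cf\le(2c_5-h+c_7)(f_u^2+f_v^2)
$$
for $f$ supported on $\{u,v\}$. The coefficient is negative at $1.9$, contrary to Lemma~\ref{specQ}(b). So there is exactly one head, and the links form a path starting there.
\end{proof}

\begin{theorem}\label{mainQ}
For $k\ge1$ and integers $g_1,\dots,g_{k+1}\ge6$, the tree $T(g_1,\dots,g_{k+1})$ is determined by its signless Laplacian spectrum, and also by its Laplacian spectrum. For all sufficiently large $n$, at least $(5/4)^n$ trees on $n$ vertices have both properties.
\end{theorem}
\begin{proof}
Let $H$ have $n$ vertices, $m$ edges and vertex--edge incidence matrix $N$. Its signless Laplacian is $NN^T$, which has trace $2m$, and $N$ is the biadjacency matrix of $S(H)$. So $S(H)$ has characteristic polynomial $t^{m-n}\det(t^2I-NN^T)$. Thus, if $H$ has the same signless Laplacian spectrum as $T$, then $S(H)$ is cospectral with $X=S(T)$.

We apply Lemma~\ref{reading} to $X$ and the comb $C$ of Lemma~\ref{shapeQ}, with $J=(\frac1{13},\frac1{10})$ and $J'=(\frac1{18},\frac2{15})$. Conditions (i) and (iv) follow from the description of the legs. By \eqref{rangeQ},
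$$
d<\delta'_{k'}\le d+c_5<\tfrac2{15}\qquad\text{and}\qquad d-17\om^{-10}>\tfrac1{18},
$$
so Lemmas~\ref{pivots}(b) and~\ref{specQ}(c) give (ii). We have $R(J)=(9,12)$ and $R(J')=(6.5,17)$. Both $17/9$ and $12/6.5$ are less than $1.925$, which gives (iii).

We conclude that $C\cong X$. Comparing orders gives $S(H)\cong S(T)$. In this connected bipartite graph the original vertices form the colour class containing the branch vertices, and two of them were adjacent exactly when they have a common neighbour. Hence $H\cong T$.

A graph with the same Laplacian spectrum as $T$ is connected and has the same numbers of vertices and edges, so it is a tree. The Laplacian and signless Laplacian of a bipartite graph are similar. The first part therefore shows that this tree is isomorphic to $T$.

Different sequences $(g_i)$ give nonisomorphic trees, of order $4+\sum(g_i+1)$. We count as in Theorem~\ref{mainA}, now with parts of size at least 7. The growth rate is the root $\gamma>1$ of $\gamma^6(\gamma-1)=1$, and $\gamma>5/4$ because $(5/4)^6<4$.
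\end{proof}

\section{Concluding remarks}
The proof of Theorem~\ref{mainA} uses little of the spectrum. Besides the number of vertices and the traces of $A^2$ and $A^4$, it needs an upper bound for the second largest eigenvalue, a lower bound for the $(k+1)$-st, and the exact value of the largest. The whole sequence $\ell_1,\dots,\ell_k,e$ is recovered from this last number.

Let $t_n$ be the number of DS trees on $n$ vertices. Theorem~\ref{mainA} and Otter's enumeration of trees \cite{Ot} give
$$
\tfrac87<\liminf_{n\to\infty}t_n^{1/n}\le\limsup_{n\to\infty}t_n^{1/n}<2.956.
$$
We have not optimized the lower bound, and we do not know whether the limit exists. Lemma~\ref{degrees} requires one eigenvalue greater than 2 for each branch vertex, which keeps the branch vertices sparse. A much larger constant would seem to need another way of controlling the degrees in a cospectral graph.

\end{document}
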